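\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\eHK}{\mathrm{e}_{\mathrm{HK}}}
\DeclareMathOperator{\coker}{coker}
\begin{document}
\title{A short proof of the length formula for $*$-spread}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Epstein and Vraciu expressed the $*$-spread of an ideal as a limit of normalized lengths. We derive their formula, without their hypothesis on the residue field, from one map whose kernel and cokernel are killed by a test element. We include an elementary proof of the colon estimate that this requires.
\end{abstract}
\maketitle

\section{Introduction}
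Over a local ring with infinite residue field, the analytic spread of an ideal $J$ can be found either by counting the generators of a minimal reduction or from the growth of the lengths $\lambda(J^n/\m J^n)$. Tight closure has a counterpart to each description. Counting generators gives the $*$-spread $\ell^*(J)$ of Epstein \cite{Ep}, and the description by lengths is due to Epstein and Vraciu \cite[Theorem 1]{EVr}. The purpose of this note is to give a short proof of their theorem, in the following form:

\begin{thm}\label{thm:main}
Let $(R,\m)$ be a $d$-dimensional excellent local ring of characteristic $p>0$ whose completion is a domain. Fix a proper ideal $J$ and an $\m$-primary ideal $\aaa$. For every sufficiently large power $q_0$ of $p$,
\begin{equation}\label{eq:main}
\ell^*(J)=\frac{1}{\eHK(\aaa)}\lim_{q\to\infty}
\frac{\lambda(J^{[qq_0]}/\aaa^{[q]}J^{[qq_0]})}{q^d}.
\end{equation}
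When $J$ is $\m$-primary, this reads
\begin{equation}\label{eq:mainHK}
\ell^*(J)=\frac{\eHK(\aaa J^{[q_0]})-\eHK(J^{[q_0]})}{\eHK(\aaa)}.
\end{equation}
\end{thm}

In \cite{EVr} it is also assumed that $R$ and its normalization have the same residue field. The proof there, which is the only earlier one we know, starts from Vraciu's result for $*$-independent $\m$-primary ideals \cite[Theorem 3.5(a)]{Vr}. It passes to all $\m$-primary ideals, and then to arbitrary ideals by adjoining parameters one at a time. This last step rests on the special tight closure decomposition of \cite{Ep}, which is the source of the residue field hypothesis. Later, Epstein and Validashti \cite{EVa} gave direct proofs of one inequality in \eqref{eq:mainHK}, and of equality when $J$ has the tight closure of a parameter ideal.

We treat all ideals at once. If $f_1,\dots,f_\ell$ minimally generate a minimal $*$-reduction of $J$, then the elements $f_i^{qq_0}$ define a map
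\[
(R/\aaa^{[q]})^{\ell}\longrightarrow J^{[qq_0]}/\aaa^{[q]}J^{[qq_0]}.
\]
A test element kills both its kernel and its cokernel, so the lengths of the two modules differ by $O(q^{d-1})$. No parameters, special tight closure or normalization are involved.

The assertion about the kernel depends on Aberbach's colon criterion \cite[Proposition 2.4]{Ab}, which is quoted in \cite{EVr} as well. Aberbach's proof uses a valuative test for tight closure and theorems of Rees on order functions. We prove the criterion here without valuations, by an application of the Artin--Rees lemma (Lemma~\ref{lem:step}) followed by one of Chevalley's lemma (Lemma~\ref{lem:colon}).

Since Theorem~\ref{thm:main} covers every complete local domain of characteristic $p$, it also yields a version of \eqref{eq:mainHK} for arbitrary local rings of characteristic $p$ (Proposition~\ref{prop:general}).

\section{Preliminaries}
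All rings are Noetherian of prime characteristic $p$. The letters $q,q',q_0,Q$ denote powers of $p$, including $p^0=1$, and $I^{[q]}$ is the ideal generated by the $q$th powers of the elements of $I$. We write $\lambda$ for length and $\mu$ for the least number of generators.

\begin{definition}[\cite{HH1}]
An element $x$ of a domain $R$ lies in the \emph{tight closure} $I^*$ of an ideal $I$ if there is $b\neq0$ with $bx^q\in I^{[q]}$ for all $q\gg0$. A \emph{test element} is an element $c\ne0$ such that $cx^q\in I^{[q]}$ for all ideals $I$, all $x\in I^*$ and all $q$.
\end{definition}

Tight closure preserves inclusions, and $I\subseteq I^*=(I^*)^*$.

\begin{definition}[\cite{Ep}]
Let $R$ be as in Theorem~\ref{thm:main}. A \emph{$*$-reduction} of $J$ is an ideal $K$ with $K\subseteq J\subseteq K^*$. The \emph{$*$-spread} of $J$ is $\ell^*(J)=\mu(K)$, where $K$ is a $*$-reduction of $J$ that is minimal under inclusion.
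\end{definition}

It is shown in \cite{Ep} that such a $K$ exists and that $\mu(K)$ depends only on $J$. We will not use the second fact; our argument reproves it.

Besides the Cohen structure theorem and the Artin--Rees lemma, we need three standard results.

\begin{thm}[{\cite[Theorem 6.1]{HH2}}]\label{thm:test}
If $R$ is as in Theorem~\ref{thm:main}, then some $c\in R$ is a test element for both $R$ and $\widehat R$.
\end{thm}

\begin{thm}[\cite{Ku}]\label{thm:kunz}
The Frobenius endomorphism of a regular local ring $S$ is flat. Hence $L^{[p]}:y^p=(L:y)^{[p]}$ for every ideal $L\subseteq S$ and every $y\in S$.
\end{thm}

\begin{thm}[{\cite[Lemma 7]{Ch}}]\label{thm:chev}
In a complete local ring $(R,\m)$, a descending sequence of ideals with zero intersection is eventually contained in any given power of $\m$.
\end{thm}

\begin{definition}
The \emph{Hilbert--Kunz multiplicity} of an $\m$-primary ideal $\aaa$ in a $d$-dimensional local ring $(R,\m)$ is $\eHK(\aaa)=\lim_{q\to\infty}\lambda(R/\aaa^{[q]})/q^d$. The limit exists by \cite{Mo}.
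\end{definition}

If $\aaa$ contains $\m^r$ and is generated by $s\geq1$ elements, then $\m^{rsq}\subseteq\aaa^{sq}\subseteq\aaa^{[q]}$. Thus, with $N=rs$,
\begin{equation}\label{eq:N}
\m^{Nq}\subseteq\aaa^{[q]}\subseteq\m^q\qquad\text{for all }q.
\end{equation}
Comparison with Hilbert--Samuel functions now shows that $\eHK(\aaa)>0$, and that for any nonzerodivisor $c$,
\begin{equation}\label{eq:small}
\lambda\bigl(R/(\aaa^{[q]}+cR)\bigr)=O(q^{d-1}),
\end{equation}
because $\dim R/cR\le d-1$.

\section{Proof of the Main Result}

We begin with two lemmas on colon ideals. The first says that the order of a colon ideal, measured from a fixed threshold $h$, grows by a factor of at least $p$ under Frobenius.

\begin{lemma}\label{lem:step}
Let $(R,\m)$ be a complete local domain. There is an integer $h\geq0$ such that for every ideal $I$, every $x\in R$ and every $n\geq0$,
\[
I:x\subseteq\m^{n+h}\quad\Longrightarrow\quad I^{[p]}:x^p\subseteq\m^{pn+h}.
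\]
\end{lemma}

\begin{proof}
Write $R=S/P$, where $(S,\n)$ is a regular local ring of characteristic $p$. The prime $P$ is minimal over $P^{[p]}$, hence associated to it, so $P=P^{[p]}:g$ for some $g\in S$. Multiplication by $g$ therefore embeds $S/P$ in $S/P^{[p]}$. The Artin--Rees lemma for this embedding gives $h\ge0$ such that
\begin{equation}\label{eq:AR}
(\n^{t+h}+P^{[p]}):g\subseteq\n^t+P\qquad\text{for all }t\geq0.
\end{equation}

Suppose that $I:x\subseteq\m^{n+h}$. Let $L\subseteq S$ be the preimage of $I$ and let $y\in S$ lift $x$, so that $L:y\subseteq\n^{n+h}+P$. Let $u\in S$ lift an element of $I^{[p]}:x^p$, so that $uy^p\in L^{[p]}+P$. Since $gP\subseteq P^{[p]}\subseteq L^{[p]}$, we get $guy^p\in L^{[p]}$. By Theorem~\ref{thm:kunz}, and because $p\geq2$,
\[
gu\in(L:y)^{[p]}\subseteq(\n^{n+h}+P)^{[p]}\subseteq\n^{pn+2h}+P^{[p]}.
\]
Now \eqref{eq:AR} gives $u\in\n^{pn+h}+P$.
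\end{proof}

The second lemma is Aberbach's criterion.\footnote{The plan of getting one containment from Chevalley's lemma and then propagating it comes from proofs that the $F$-signature is positive; see \cite[Section 3]{BST} and \cite[Section 5]{PT}. Those proofs use $p^{-e}$-linear maps on $F$-finite rings. In Lemma~\ref{lem:step} that role is played by the element $g\in P^{[p]}:P$, in the spirit of Fedder \cite{Fe}, and $F$-finiteness is not needed.}

\begin{lemma}\label{lem:colon}
Let $R$ and $\aaa$ be as in Theorem~\ref{thm:main}, let $I$ be an ideal, and let $x\notin I^*$. For every sufficiently large $q_0$,
\[
I^{[qq_0]}:x^{qq_0}\subseteq\aaa^{[q]}\qquad\text{for all }q.
\]
\end{lemma}

\begin{proof}
Take $c$ as in Theorem~\ref{thm:test}. We have $x\notin(I\widehat R)^*$, since otherwise $cx^q\in I^{[q]}\widehat R\cap R=I^{[q]}$ for all $q$. As $\aaa^{[q]}\widehat R\cap R=\aaa^{[q]}$, we may assume that $R$ is complete.

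Put $D_q=(I^{[q]})^*:x^q$. These ideals descend. Indeed, if $u\in D_{pq}$, then $(ux^q)^p\in(I^{[pq]})^*$, so $c(ux^q)^{pq'}\in(I^{[q]})^{[pq']}$ for all $q'$, and hence $u\in D_q$. Their intersection is zero: if $u$ lies in every $D_q$, then $cux^q\in I^{[q]}$ for all $q$, and $x\notin I^*$ forces $cu=0$.

Take $N$ as in \eqref{eq:N} and $h$ as in Lemma~\ref{lem:step}. By Theorem~\ref{thm:chev}, every sufficiently large $q_0$ satisfies
\[
I^{[q_0]}:x^{q_0}\subseteq D_{q_0}\subseteq\m^{N+h}.
\]
For $q=p^e$, applying Lemma~\ref{lem:step} $e$ times gives
\[
I^{[qq_0]}:x^{qq_0}\subseteq\m^{Nq+h}\subseteq\aaa^{[q]}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $J\ne0$, since otherwise both formulas read $0=0$. Let $K=(f_1,\dots,f_\ell)$ be a minimal $*$-reduction of $J$, where $\ell=\mu(K)$, and let $K_i$ be generated by the $f_j$ with $j\neq i$. Then $f_i\notin K_i^*$, for otherwise $K_i$ would be a smaller $*$-reduction of $J$. By Lemma~\ref{lem:colon}, every sufficiently large $q_0$ satisfies
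\begin{equation}\label{eq:colon}
K_i^{[qq_0]}:f_i^{qq_0}\subseteq\aaa^{[q]}\qquad\text{for all $i$ and all $q$}.
\end{equation}
Fix such a $q_0$ and a test element $c$. For any $q$, write $Q=qq_0$ and consider the following map of modules of finite length:
\[
\varphi\colon F=(R/\aaa^{[q]})^\ell\longrightarrow M=J^{[Q]}/\aaa^{[q]}J^{[Q]},
\qquad(u_1,\dots,u_\ell)\longmapsto\sum_i u_if_i^Q.
\]

Since $J\subseteq K^*$, we have $cJ^{[Q]}\subseteq K^{[Q]}$. Hence $c$ kills $\coker\varphi$.

Next suppose that $\sum u_if_i^Q\in\aaa^{[q]}J^{[Q]}$, where $u_i\in R$. Multiplying by $c$ puts this sum in $\aaa^{[q]}K^{[Q]}$, so $\sum cu_if_i^Q=\sum a_if_i^Q$ for some $a_i\in\aaa^{[q]}$. For each $i$, \eqref{eq:colon} gives
\[
cu_i-a_i\in K_i^{[Q]}:f_i^Q\subseteq\aaa^{[q]},
\]
so $cu_i\in\aaa^{[q]}$. Hence $c$ kills $\ker\varphi$ as well.

Multiplication by $c$ on $F$ has kernel and cokernel of the same length, and $M$ is generated over $R/\aaa^{[q]}$ by $\mu(J)$ elements. Therefore
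\begin{align*}
\lambda(\ker\varphi)&\leq\lambda(0:_Fc)=\lambda(F/cF)=\ell\cdot\lambda\bigl(R/(\aaa^{[q]}+cR)\bigr),\\
\lambda(\coker\varphi)&\leq\lambda(M/cM)\leq\mu(J)\cdot\lambda\bigl(R/(\aaa^{[q]}+cR)\bigr).
\end{align*}
Both bounds are $O(q^{d-1})$ by \eqref{eq:small}. Since $\lambda(M)-\lambda(F)=\lambda(\coker\varphi)-\lambda(\ker\varphi)$, we conclude that
\[
\lambda\bigl(J^{[qq_0]}/\aaa^{[q]}J^{[qq_0]}\bigr)=\ell\cdot\lambda(R/\aaa^{[q]})+O(q^{d-1}).
\]
Dividing by $q^d$ and letting $q\to\infty$ proves \eqref{eq:main}, including the existence of the limit. If $J$ is $\m$-primary, the left side of the last display equals
\[
\lambda\bigl(R/(\aaa J^{[q_0]})^{[q]}\bigr)-\lambda\bigl(R/(J^{[q_0]})^{[q]}\bigr),
\]
and \eqref{eq:mainHK} follows.
\end{proof}

When $J=K$ is $\m$-primary, which is the case covered by \cite[Theorem 3.5(a)]{Vr}, the map $\varphi$ is the surjection studied in \cite[Sections 2 and 3]{EVa}. The bound on the cokernel is the usual test element estimate, and a similar one occurs in \cite{EVr}. It is the bound on the kernel, valid for arbitrary $J$, that replaces the induction on parameters.

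\section{Hilbert--Kunz multiplicity in arbitrary local rings}

\begin{prop}\label{prop:general}
Let $(R,\m)$ be any local ring of characteristic $p$ and dimension $d$, and let $\aaa$ and $J$ be $\m$-primary ideals. Let $P_1,\dots,P_s$ be the primes of $\widehat R$ for which $R_i=\widehat R/P_i$ has dimension $d$, and put $w_i=\lambda(\widehat R_{P_i})\,\eHK(\aaa R_i)$. Then for all $q_0\gg0$,
\[
\frac{\eHK(\aaa J^{[q_0]})-\eHK(J^{[q_0]})}{\eHK(\aaa)}
=\frac{\sum_i w_i\,\ell^*(JR_i)}{\sum_i w_i}.
\]
\end{prop}

\begin{proof}
Completion preserves Hilbert--Kunz multiplicities, so the associativity formula (see \cite[Section 3]{Hu}) gives $\eHK(I)=\sum_i\lambda(\widehat R_{P_i})\,\eHK(IR_i)$ for every $\m$-primary ideal $I$. Expand the three multiplicities on the left in this way, and apply \eqref{eq:mainHK} to each complete local domain $R_i$.
\end{proof}

Epstein and Validashti \cite[Section 4]{EVa} leave open whether \eqref{eq:mainHK} holds for excellent rings whose completion is only reduced and equidimensional, with $\ell^*(J)$ taken to be the least number of generators of a minimal $*$-reduction. Proposition~\ref{prop:general} shows that it does not. Let $k$ be a field of characteristic $p$, let $R=k[[x,y,z]]/(z(xy-z^2))$, and let $\aaa=J=\m$. The two components are $R_1=k[[x,y]]$ and $R_2\cong k[[u^2,uv,v^2]]$. Each is a direct summand of a regular domain, so all its ideals are tightly closed \cite[Section 4]{HH1}. Thus $\ell^*(\m R_1)=2$ and $\ell^*(\m R_2)=3$. For $q_0\gg0$ the right side of \eqref{eq:mainHK} lies strictly between $2$ and $3$, so it is not an integer.

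\end{document}
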